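# A short proof of the entropy theorem for isotropic random walks on buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilch, Müller and Parkinson proved that an isotropic random walk of bounded range on a regular Fuchsian building, and its retraction onto an apartment, have asymptotic entropies equal to their rates of escape in the Green distance. We give a short proof from the building axioms and elementary probability. It uses no hyperbolic geometry, automata, spectral gap or ergodic theorem. It works for every infinite Coxeter type and gives the almost sure convergence that they left open.

## 1. Statement and background

Let $(W,S)$ be a Coxeter system with $S$ finite, identity $e$ and word length $\ell$. A *building* of type $(W,S)$ is a nonempty set $\Delta$ of chambers with a map $\delta:\Delta\times\Delta\to W$ such that:

- **(B1)** $\delta(x,y)=e$ if and only if $x=y$.
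- **(B2)** If $\delta(x,y)=w$ and $\delta(y,z)=s\in S$, then $\delta(x,z)\in\{w,ws\}$. If also $\ell(ws)>\ell(w)$, then $\delta(x,z)=ws$.
- **(B3)** If $\delta(x,y)=w$ and $s\in S$, then there is $z$ with $\delta(y,z)=s$ and $\delta(x,z)=ws$.

Put $\Delta_w(x)=\{y:\delta(x,y)=w\}$, fix $o\in\Delta$, and let $q_w=|\Delta_w(o)|$. The building is *regular* if $|\Delta_s(x)|=q_s<\infty$ for all $x\in\Delta$ and $s\in S$. It is then *thick* if $q_s\ge2$ for all $s\in S$.

A function on $\Delta\times\Delta$ is *isotropic* if its value at $(x,y)$ depends only on $\delta(x,y)$. An *isotropic random walk* is a Markov chain $(X_n)$ on $\Delta$, started at $o$, whose transition matrix $P=(p(x,y))$ is isotropic. It has *bounded range* if $\ell(\delta(x,y))$ is bounded on the pairs with $p(x,y)>0$. The *retracted walk* is $\overline X_n=\delta(o,X_n)$. Let $\pi_n$ and $\overline\pi_n$ be the laws of $X_n$ and $\overline X_n$. The Green functions from the starting points are
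$$
G(o,x)=\sum_{k\ge0}\pi_k(x),\qquad \overline G(e,w)=\sum_{k\ge0}\overline\pi_k(w).
$$

**Theorem.** *Let $\Delta$ be a thick regular building with $W$ infinite, and let $(X_n)$ be an irreducible isotropic random walk of bounded range. Then the asymptotic entropies*
$$
h=\lim_{n\to\infty}-\tfrac1n\mathbb E\log\pi_n(X_n),\qquad
\overline h=\lim_{n\to\infty}-\tfrac1n\mathbb E\log\overline\pi_n(\overline X_n)
$$
*exist, and the following limits hold almost surely and in $L^1$:*

1. *$\frac1n\log q_{\overline X_n}\to h_q$, where $h_q$ is a constant and $h=\overline h+h_q$;*
2. *$-\frac1n\log G(o,X_n)\to h$ and $-\frac1n\log\overline G(e,\overline X_n)\to\overline h$;*
3. *$-\frac1n\log\pi_n(X_n)\to h$ and $-\frac1n\log\overline\pi_n(\overline X_n)\to\overline h$.*

### Previous results

On countable groups, almost sure convergence of $-\frac1n\log\pi_n(X_n)$ is due to Derriennic [3] and Kaimanovich and Vershik [8]. Equality of entropy and Green speed is due to Benjamini and Peres [1] for finite support, and to Blachère, Haïssinsky and Mathieu [2] for finite entropy. Kaimanovich and Woess [9] developed entropy theory for chains invariant under a transitive group. A building need not admit such a group.

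For Fuchsian buildings, the existence of $h$ and $\overline h$ and the almost sure limits in parts 1 and 2 form the main theorem of Gilch, Müller and Parkinson [4, Theorem 1.1]. Fuchsian Coxeter groups are infinite and irreducibility is a standing assumption in [4], so the theorem above contains theirs.

Theirs is the only earlier proof I know. It builds on [5] and uses a case analysis of automata, nested cone coverings, a chain of last entry points, a Shannon–McMillan–Breiman theorem for a hidden Markov chain, and Ancona's inequality. It also shows that $\overline h>0$ and expresses the constants through these auxiliary chains. Those supplements are not part of [4, Theorem 1.1] and are not treated here.

### What is new

The main contribution is the proof, which uses no result of [4] or [5]. At no extra cost it removes the Fuchsian hypothesis. It also gives almost sure convergence in part 3, where [4] obtains $L^1$ convergence and the almost sure lower limit, and leaves the almost sure limit open.

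The key observation is that, even without a group action, $\delta(X_m,X_{m+n})$ is independent of the past and distributed as $\overline X_n$. This is enough for a variance argument due to Kesten [10] and Hammersley [6], which we give in full.

For the Green function we discount time by a factor $t<1$, which makes it summable, and then let $t\uparrow1$. This gives both the Green speed and transience. The passage to $t=1$ is modelled on Hutchcroft's argument for critical percolation [7]. Comparing $\pi_n$ with an average of the $\pi_k$ follows the approach of [1], also used in [4].

## 2. Counting chambers

The following facts are standard (see [11]). We derive them from the axioms.

**Lemma 1.**

- **(a)** *If $w=s_1\cdots s_l$ is reduced, then $|\Delta_w(x)|=q_w=q_{s_1}\cdots q_{s_l}$ for every $x$. Each chamber of $\Delta_w(x)$ is joined to $x$ by $l$ steps, each with $\delta$-value in $S$.*
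- **(b)** *Every power $P^n=(p^{(n)}(x,y))$ is isotropic.*
- **(c)** *$q_{\delta(x,z)}\le q_{\delta(x,y)}\,q_{\delta(y,z)}$ for all $x,y,z$.*

*Proof.* Let $A_w$ be the $0$–$1$ matrix of the relation $\delta(x,y)=w$. For $s\in S$, the relation $\delta(y,z)\in\{e,s\}$ is an equivalence relation: given (B1), symmetry follows from (B3) and transitivity from (B2). Its classes, the *$s$-panels*, have $q_s+1$ elements.

Fix $x$ and an $s$-panel. By (B2) and (B3), the function $\delta(x,\cdot)$ takes exactly two values on the panel, say $w$ and $ws$ with $\ell(ws)>\ell(w)$. By the second part of (B2), it takes the value $w$ only once. Now $(A_uA_s)(x,z)$ counts the chambers $y\ne z$ in the $s$-panel of $z$ with $\delta(x,y)=u$. Hence, whenever $\ell(ws)>\ell(w)$,
$$
A_wA_s=A_{ws},\qquad A_{ws}A_s=q_sA_w+(q_s-1)A_{ws}.
$$

The first identity gives $A_w=A_{s_1}\cdots A_{s_l}$. This proves (a), since every row of $A_s$ has sum $q_s$. The two identities then show that the linear span of the $A_w$ is closed under multiplication. This span contains $P$, which proves (b).

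For (c), the nonnegative matrix $A_{\delta(x,y)}A_{\delta(y,z)}$ is isotropic, and its $(x,z)$ entry is at least $1$. It therefore dominates $A_{\delta(x,z)}$ entrywise. Compare row sums. ∎

By (a) and (b), the probability of moving from $x$ into $\Delta_w(x)$ in $n$ steps does not depend on $x$, and it is spread evenly over $q_w$ chambers. Consequently
$$
\delta(X_m,X_{m+n})\text{ is independent of }(X_0,\dots,X_m)\text{ and has law }\overline\pi_n,\tag{1}
$$
and, for $w=\delta(o,x)$,
$$
\overline\pi_n(w)=q_w\,\pi_n(x),\qquad \overline G(e,w)=q_w\,G(o,x).\tag{2}
$$

## 3. A law of large numbers

**Lemma 2.** *Let $c_n:\Delta\times\Delta\to[0,\infty]$, $n\ge1$, be isotropic functions with*
$$
c_{m+n}(x,z)\le c_m(x,y)+c_n(y,z)\qquad\text{for all }m,n,x,y,z.
$$
*Suppose that $c_1(x,y)<\infty$ whenever $p(x,y)>0$. Then, almost surely and in $L^1$,*
$$
\frac{c_n(o,X_n)}n\longrightarrow\gamma:=\inf_{k\ge1}\frac{\mathbb E\,c_k(o,X_k)}k<\infty .
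$$

*Proof.* Put $Z_n=c_n(o,X_n)$ and $Y_n=Z_n/n$. By isotropy and bounded range, $C=\sup\{c_1(x,y):p(x,y)>0\}$ is finite. Thus
$$
Z_{n+1}\le Z_n+C,\qquad 0\le Y_n\le C.\tag{3}
$$
By (1), $\mathbb EZ_{m+n}\le\mathbb EZ_m+\mathbb EZ_n$. So $\mathbb EY_n\to\gamma$ by Fekete's lemma on subadditive sequences.

Again by (1), $Y_n'=c_n(X_n,X_{2n})/n$ is an independent copy of $Y_n$. Since $0\le Y_{2n}\le(Y_n+Y_n')/2$,
$$
\mathbb EY_{2n}^2\le\tfrac12\mathbb EY_n^2+\tfrac12(\mathbb EY_n)^2=\mathbb EY_n^2-\tfrac12\operatorname{Var}Y_n .
$$
Telescoping gives $\sum_{k\ge0}\operatorname{Var}Y_{m2^k}\le2C^2$ for each $m\geq1$. Hence $\sum_k(Y_{m2^k}-\mathbb EY_{m2^k})^2$ is almost surely finite. So, almost surely,
$$
\lim_{k\to\infty}Y_{m2^k}=\gamma\qquad\text{for every }m\ge1.\tag{4}
$$

It remains to interpolate. Fix an integer $M\ge1$. Each $n\ge M$ lies between $a=m2^k$ and $b=(m+1)2^k$ for some integers $k\ge0$ and $M\le m<2M$. Since $b-a\le n/M$, (3) gives
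$$
Y_b-C/M\le Y_n\le Y_a+C/M .
$$
Only finitely many $m$ occur, so (4) yields $\limsup_n|Y_n-\gamma|\le C/M$ almost surely. Let $M\to\infty$. Convergence in $L^1$ follows because $0\le Y_n\le C$. ∎

## 4. Proof of the theorem

**Step 1: the entropies.** Apply Lemma 2 to
$$
c_n(x,y)=-\log p^{(n)}(x,y)\qquad\text{and to}\qquad c_n(x,y)=\log q_{\delta(x,y)}.
$$
The first choice is allowed by Lemma 1(b) and the inequality $p^{(m+n)}(x,z)\ge p^{(m)}(x,y)\,p^{(n)}(y,z)$. The second is allowed by Lemma 1(c). We obtain constants $h$ and $h_q$ such that, almost surely and in $L^1$,
$$
-\tfrac1n\log\pi_n(X_n)\to h,\qquad \tfrac1n\log q_{\overline X_n}\to h_q .
$$
By (2), $-\frac1n\log\overline\pi_n(\overline X_n)\to\overline h:=h-h_q$ in the same senses. Taking expectations shows that $h$ and $\overline h$ are the asymptotic entropies. Only part 2 remains.

**Step 2: discounted hitting probabilities.** Let $\tau_y=\inf\{k\ge0:X_k=y\}$, and write $\mathbb E_x$ for expectation when the walk starts at $x$. For $0<t\le1$ put
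$$
F_t(x,y)=\mathbb E_x\bigl[t^{\tau_y};\,\tau_y<\infty\bigr],\qquad G_t(x,y)=\sum_{k\ge0}t^kp^{(k)}(x,y).
$$
Clearly $t^np^{(n)}\le F_t\le1$, and $F_t\uparrow F_1$ as $t\uparrow1$. The strong Markov property at $\tau_y$, together with $G_t(y,y)=G_t(o,o)$, gives
$$
F_t(x,z)\ge F_t(x,y)F_t(y,z),\qquad G_t(x,y)=F_t(x,y)\,G_t(o,o).\tag{5}
$$
For $t<1$ we have $1\le G_t(o,o)<\infty$. So $F_t$ is isotropic, and
$$
\sum_xF_t(o,x)\le\sum_xG_t(o,x)=\frac1{1-t}.\tag{6}
$$
The limit $F_1$ is isotropic too. Thus Lemma 2 applies to $c_n=-\log F_t$ for each $t\in(0,1]$. Almost surely and in $L^1$,
$$
-\tfrac1n\log F_t(o,X_n)\to g_t:=\inf_{k\ge1}\tfrac1k\,\mathbb E\bigl[-\log F_t(o,X_k)\bigr].\tag{7}
$$

**Step 3: $g_1=h$.** Since $F_1(o,x)\ge\pi_n(x)$, we have $g_1\le h$. For $t<1$, Jensen's inequality and (6) give
$$
\mathbb E\log\frac{F_t(o,X_n)}{\pi_n(X_n)}\le\log\sum_xF_t(o,x)\le\log\frac1{1-t}.
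$$
Dividing by $n$ and letting $n\to\infty$ gives $h\le g_t$. Because $g_t$ is an infimum, this says that
$$
h\le\tfrac1k\,\mathbb E\bigl[-\log F_t(o,X_k)\bigr]\qquad\text{for all }k\ge1\text{ and }t<1.
$$
For fixed $k$ the expectation is a finite sum, so we may let $t\uparrow1$. Taking the infimum over $k$ then gives $h\le g_1$.

**Step 4: $G(o,o)<\infty$.** Otherwise the walk is recurrent and irreducible, so $F_1\equiv1$. Since $S$ is finite and $F_t$ is isotropic, there is then $t<1$ with $F_t(x,y)\ge\frac12$ whenever $\delta(x,y)\in S$. By Lemma 1(a) and (5), $F_t(o,x)\ge2^{-\ell(w)}$ for $x\in\Delta_w(o)$. Thickness gives $q_w\ge2^{\ell(w)}$. Hence
$$
\sum_xF_t(o,x)\ge\sum_{w\in W}q_w2^{-\ell(w)}\ge\sum_{w\in W}1=\infty,
$$
contradicting (6).

**Conclusion.** By (5) and Step 4, $\log G(o,X_n)$ and $\log F_1(o,X_n)$ differ by a finite constant. So (7) and Step 3 give $-\frac1n\log G(o,X_n)\to h$. Finally, by (2),
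$$
-\tfrac1n\log\overline G(e,\overline X_n)=-\tfrac1n\log G(o,X_n)-\tfrac1n\log q_{\overline X_n}\longrightarrow h-h_q=\overline h .
$$
Both limits hold almost surely and in $L^1$. This proves part 2 and completes the proof. ∎

**Remark.** Irreducibility, thickness and the infiniteness of $W$ were used only in Step 4. So the theorem holds for every transient isotropic walk of bounded range on any regular building. For recurrent walks the Green function is infinite along the trajectory, and everything except part 2 remains true.
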